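\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,natbib}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\theoremstyle{plain}
\newtheorem{theo}[cond]{Theorem}
\newtheorem{prop}[cond]{Proposition}
\newtheorem{lem}[cond]{Lemma}
\newtheorem{cor}[cond]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[cond]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\bp}{{\bm\psi}}
\newcommand{\bph}{{\bm\phi}}
\newcommand{\bd}{{\bm\delta}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bI}{{\bm I}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bD}{{\bm D}}
\newcommand{\bB}{{\bm B}}
\newcommand{\bDe}{{\bm\Delta}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\OP}{O_{\Prob}}
\newcommand{\oP}{o_{\Prob}}

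\title{Likelihood-based inference for block maxima of time series\\ on the whole parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Generalized Extreme Value (GEV) likelihood of $k$ block maxima of a stationary time series. The available theory requires an extreme value index $\gamma_0>-1/2$ and confines the shape parameter to $(-1/2,k^q)$, with $q<1$. We show that Bayesian inference needs neither restriction. For every $\gamma_0\in\R$, and for priors that may charge all real shapes, we prove $\sqrt k$-contraction, a Bernstein--von Mises theorem and, in the absence of bias, correct asymptotic coverage of credible intervals. Maximum likelihood does need an upper bound on the shape, and we determine it sharply: for $\gamma_0>0$ the transition occurs at $k-(\gE+\log\gamma_0)k/\log k$, where $\gE$ is Euler's constant. For $\gamma_0>-1$, the global maximiser over the shapes in $[-1,k-1)$ is consistent if and only if $\gamma_0<e^{-\gE}\approx0.5615$. This corrects an earlier theorem on independent GEV samples. Our dependence conditions are weaker than those used so far and allow contiguous blocks.
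\end{abstract}

\section{Introduction}

\subsection{The block maxima method and its irregularities}

The Block Maxima (BM) method assesses the risk of rare events by splitting a series into $k$ blocks and fitting a GEV distribution, with shape $\gamma$, location $\mu$ and scale $\sigma$, to the $k$ maxima. Its theory has to cope with a misspecified model, with serial dependence, and with a support that moves with the parameters. The last feature has two consequences. The Fisher information is infinite when the true shape $\gamma_0$ is at most $-1/2$. Moreover, whatever the data, the likelihood is unbounded on $\{\gamma<-1\}$ and on $\{\gamma>k-1\}$.

For independent GEV samples, \citet{smith} described the Maximum Likelihood Estimator (MLE) in the non-regular range $-1<\gamma_0\le-1/2$, and \citet{bs17} proved asymptotic normality for $\gamma_0>-1/2$. For maxima of independent observations, \citet{dombry} and \citet{df} established consistency and asymptotic normality of a local MLE. \citet{bs18} treated the two-parameter Fr\'echet model for time series. Global optimality was addressed by \citet{zs22}, who state that for independent GEV samples the local MLE is eventually the global one on $-1/2<\gamma<k-1$. On the Bayesian side, \citet{na} studied posterior propriety. Posterior normality for $\gamma_0>-1/2$ was proved by \citet{zs21} for GEV samples and by \citet{pr} for maxima of independent observations.

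The closest work is \citet{cpr}. For time series with $\gamma_0>-1/2$ and the shape confined to $(-1/2,k^q)$, $q<1$, they prove that the global MLE is unique and asymptotically normal (their Corollary 3.6). In the same setting they obtain posterior contraction, a Bernstein--von Mises (BvM) theorem and coverage of credible intervals (their Theorem 4.3).

\subsection{Aims and main results}

We determine which of these restrictions are needed.

For Bayesian inference none is. Theorem \ref{th:post} holds for every $\gamma_0\in\R$, with the posterior defined on all of $\R^2\times(0,\infty)$, including both regions where the likelihood is unbounded. When $\gamma_0\le-1/2$, the posterior of the upper endpoint contracts faster than $\sqrt k$, and the other two parameters behave as if the endpoint were known. This separation is familiar in correctly specified models with independent data \citep{ih,smith,gs}. To our knowledge it is new for the BM method, even under independence.

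For maximum likelihood, Theorem \ref{th:mle} gives the sharp upper bound on the shape and extends the asymptotic theory to all $\gamma_0>-1$. It shows that $k^q$ can be replaced by $k-k/\sqrt{\log k}$, for example, but not in general by $k-1$. In particular, the theorem of \citet{zs22} fails exactly when $\gamma_0\ge e^{-\gE}$.

Our assumptions follow from the second-order and mixing conditions of \citet{cpr}. They need a slower mixing rate, and no observations have to be discarded between blocks. We do not revisit the extremal index or extreme quantiles. For the endpoint in the non-regular range we obtain the contraction rate but not a limit law.

\subsection{Organization of the article}

Section \ref{s:frame} sets out the framework. Section \ref{s:lik} concerns the MLE and Section \ref{s:bayes} the posterior. The proofs are in the Appendix.

\section{Statistical framework}\label{s:frame}

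Let $(X_t)_{t\ge1}$ be strictly stationary with continuous distribution function $F$, and let $H_j$ be the distribution function of $\max(X_1,\dots,X_j)$. Given a block size $m=m_n\ge1$ and a gap $l=l_n\ge0$, a sample of size $n$ yields $k=\lfloor n/(m+l)\rfloor$ maxima
\[
M_i=\max\{X_t:(i-1)(m+l)<t\le(i-1)(m+l)+m\},\qquad i=1,\dots,k.
\]
We assume that $k\to\infty$. The choice $l=0$ gives the contiguous blocks used in practice.

For $\bt=(\gamma,\mu,\sigma)^\top\in\Theta=\R^2\times(0,\infty)$, put $t_\bt(z)=(1+\gamma(z-\mu)/\sigma)^{-1/\gamma}$. The GEV distribution function is $\exp(-t_\bt)$, and its log-density is
\[
\ell_\bt(z)=-\log\sigma+(1+\gamma)\log t_\bt(z)-t_\bt(z)\qquad\text{if }1+\gamma(z-\mu)/\sigma>0,
\]
and $-\infty$ otherwise. Formulas at $\gamma=0$ are read as limits. For $\gamma_0\in\R$ let
\[
\bt_0=(\gamma_0,0,1)^\top,\qquad z_0(t)=\frac{t^{-\gamma_0}-1}{\gamma_0},\qquad w(t)=t^{-1/2}+t^{2+|\gamma_0|}.
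\]
If $E$ is standard exponential, then $z_0(E)$ is GEV with parameter $\bt_0$. We measure misspecification on this exponential scale.

\begin{cond}[GEV approximation]\label{c:app}
There are $\gamma_0\in\R$, $a_n>0$, $b_n\in\R$ and a function $\eta$ with $\Ex|\eta(E)|w(E)<\infty$ such that the following holds for every $K>1$. For large $n$ and all $t\in I_{n,K}=[1/(Kk),\log(Kk)]$ one can write
\[
H_m^{\leftarrow}(e^{-t})=b_n+a_nz_0\big(te^{\eta_n(t)}\big),
\]
where
\[
\text{(a)}\ \sup_{t\in I_{n,K}}(1+t)|\eta_n(t)|\to0,\qquad
\text{(b)}\ \int_{I_{n,K}}|\sqrt k\,\eta_n(t)-\eta(t)|\,w(t)e^{-t}\dd t\to0 .
\]
\end{cond}

\begin{cond}[Mixing]\label{c:mix}
There are thresholds $x_n\in[-\infty,\infty)$ with $kH_m(x_n)\to0$ and integers $l^*=l_n^*\ge0$ with $l^*/m\to0$ such that $k\alpha_n(l^*)\to0$. Here $\alpha_n(j)$ is the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over all $s$, $A\in\sigma(X_t\vee x_n:t\le s)$ and $B\in\sigma(X_t\vee x_n:t>s+j)$.
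\end{cond}

The integer $l^*$ is only a device for the proofs and is unrelated to $l$. Independent GEV samples satisfy both conditions with $m=1$ and $l=l^*=0$. The next result covers the setting of \citet[Conditions 2.1 and 2.3]{cpr}.

\begin{prop}\label{p:cond}
Let $b(s)=F^\leftarrow(e^{-1/s})$. Suppose that for some $\gamma_0\in\R$, $\rho\le0$, $a(s)>0$ and $A(s)\to0$ of constant sign,
\[
\lim_{s\to\infty}\frac1{A(s)}\Big(\frac{b(sx)-b(s)}{a(s)}-z_0(1/x)\Big)=\int_1^xv^{\gamma_0-1}\int_1^vu^{\rho-1}\dd u\dd v,\qquad x>0.
\]
Suppose also that $m\to\infty$, $\sqrt kA(m)\to\lambda\in\R$ and $k\beta_n\to0$, where $\beta_n=\sup_x|H_m(x)-F^{\theta m}(x)|$ and $\theta\in(0,1]$. Then Condition \ref{c:app} holds, with constants for which
\[
\sqrt k\,\{a_n/a(\theta m)-1\}\qquad\text{and}\qquad\sqrt k\,\{b_n-b(\theta m)\}/a(\theta m)
\]
converge. If $\lambda=0$, these limits and $\eta$ vanish. Moreover, $kH_m(x)\to0$ for every fixed $x$ with $F(x)<1$.
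\end{prop}

\begin{rem}
The mixing condition of \citet{cpr} implies $k^2(\log k)^4\alpha_n(l)\to0$ for a fixed threshold, with $l=o(m)$. It therefore implies Condition \ref{c:mix}. Their requirement $k\beta_n\to0$ is also restrictive. For the ARMAX series $X_t=\max((1-\theta)X_{t-1},\theta Y_t)$, with unit Fr\'echet innovations and $\theta<1$, we have $H_m=F^{1+(m-1)\theta}$, so that it forces $k=o(m)$. Condition \ref{c:app} holds for this series with $\eta_n=0$, for any $k$.
\end{rem}

Conditions \ref{c:app} and \ref{c:mix} are assumed in all the results below.

\section{Likelihood asymptotics}\label{s:lik}

The likelihood is affine equivariant, so we work with
\[
Z_i=\frac{M_i-b_n}{a_n},\qquad L_n(\bt)=\frac1k\sum_{i=1}^k\ell_\bt(Z_i).
\]
Thus $\bt$ stands for the parameter $(\gamma,b_n+a_n\mu,a_n\sigma)$ on the scale of the data. Put $T_i=t_{\bt_0}(Z_i)$; these are well defined with probability tending to one.

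We single out the \emph{regular parameter} $\bp$, with true value $\bp_0$, and a matrix $\bD$.
\begin{itemize}
\item If $\gamma_0>-1/2$, then $\bp=\bt$ and $\bD$ is the identity.
\item If $\gamma_0\le-1/2$, then $\bp=(\gamma,\sigma)^\top$, and derivatives in $\bp$ are taken with the endpoint $\mu-\sigma/\gamma$ held fixed. The matrix $\bD=\partial\bt/\partial\bp^\top$ at $\bt_0$ has rows $(1,0)$, $(-\gamma_0^{-2},\gamma_0^{-1})$ and $(0,1)$.
\end{itemize}
Let $\bS(t)$ be the score for $\bp$ at $\bt_0$ and $z=z_0(t)$. It is well known that $\Ex\bS(E)=0$ and that $\bI=\Ex\bS(E)\bS(E)^\top$ is finite, positive definite and equal to minus the expected Hessian. See \citet{bs17} and \citet{df} for the first case; the second is the two-parameter Weibull model. Set
\[
\bDe_n=\bI^{-1}\frac1{\sqrt k}\sum_{i=1}^k\bS(T_i),\qquad \bB=\Ex\big[E\,\bS'(E)\eta(E)\big],\qquad\bm\Sigma=\bD\bI^{-1}\bD^\top .
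\]
We show in Lemma \ref{l:T} that $\bDe_n\stackrel d\to\mathcal N(\bI^{-1}\bB,\bI^{-1})$. For $\gamma_0\le-1/2$ the matrix $\bm\Sigma$ has rank two, and its entry for $\gamma$ is $6\gamma_0^2/\pi^2$.

Given $\Gamma_n\le k-1$ with $\liminf\Gamma_n>\gamma_0$, define $\Theta_n=\{\bt\in\Theta:-1\le\gamma\le\Gamma_n\}$ and
\[
d_n=\Big(1-\frac{1+\Gamma_n}k\Big)\log k,\qquad
d_0=\begin{cases}\gE+\log\gamma_0,&\gamma_0>0,\\-\infty,&\gamma_0\le0.\end{cases}
\]

\begin{theo}[Sharp range for the MLE]\label{th:mle}
Let $\gamma_0>-1$.
\begin{itemize}
\item (Uniqueness and asymptotic normality) If $\liminf d_n>d_0$, then with probability tending to one $L_n$ has a unique maximiser $\widehat\bt_n$ over $\Theta_n$, and
\[
\sqrt k(\widehat\bt_n-\bt_0)=\bD\bDe_n+\oP(1)\stackrel d\to\mathcal N(\bD\bI^{-1}\bB,\bm\Sigma).
\]
\item (Breakdown) If $\limsup d_n<d_0$, there is $c>0$ such that for every $q\in(0,1)$, with probability tending to one,
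\[
\sup_{\Theta_n}L_n\ge c+\sup_{-1\le\gamma\le qk}L_n .
\]
Hence any maximiser over $\Theta_n$ satisfies $\widehat\gamma_n/k\to1$ in probability.
\end{itemize}
\end{theo}

For the largest possible range we also settle the critical case.

\begin{cor}[The full range]\label{co:full}
Let $\gamma_0>-1$, and maximise $L_n$ over $-1\le\gamma<k-1$. If $\gamma_0<e^{-\gE}$, the first conclusion of Theorem \ref{th:mle} holds. If $\gamma_0\ge e^{-\gE}$, then for every $q\in(0,1)$, with probability tending to one, the supremum over $qk<\gamma<k-1$ is strictly larger than the supremum over $-1\le\gamma\le qk$.
\end{cor}

\begin{rem}
The second assertion contradicts the global optimality theorem of \citet[Theorem 1.1 of the arXiv version]{zs22}, and one can check this directly. For independent unit Fr\'echet data the average log-likelihood at the true parameter tends to $-1-2\gE\approx-2.15$. Now let $\gamma$ approach $k-1$ and the lower endpoint approach the sample minimum. By identity \eqref{e:id} below, the average log-likelihood then reaches $-1-\gE+\oP(1)\approx-1.58$.
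\end{rem}

\section{Bayesian inference}\label{s:bayes}

Let $\pi_n$ be a prior density for $\bt$ on $\Theta$. It may be improper and may depend on the data. The pseudo posterior is
\[
\Pi_n(B)=\frac{\int_Be^{kL_n(\bt)}\pi_n(\bt)\dd\bt}{\int_\Theta e^{kL_n(\bt)}\pi_n(\bt)\dd\bt}.
\]
We write $\mathbb B_\varepsilon$ for the open ball with centre $\bt_0$ and radius $\varepsilon$.

\begin{cond}[Prior]\label{c:prior}
After multiplication of $\pi_n$ by a suitable positive random factor:
\begin{itemize}
\item[(a)] For every $\delta>0$ there is $\varepsilon>0$ such that $\Prob(\sup_{\mathbb B_\varepsilon}|\pi_n-1|\le\delta)\to1$.
\item[(b)] We have $\pi_n(\bt)\le R_n/\sigma+\pi_n^*(\bt)$, where $\log R_n=\oP(k)$, and $\pi_n^*\ge0$ vanishes outside $\{-1\le\gamma\le k/2\}$ and has integral at most $R_n$.
\end{itemize}
\end{cond}

\begin{rem}
The condition holds for $\pi_{\rm sh}(\gamma)/\sigma$ whenever $\pi_{\rm sh}$ is bounded on $\R$, and continuous and positive at $\gamma_0$. This includes the flat choice $\pi_{\rm sh}\equiv1$. Such priors are affine invariant, so using them requires no estimate of $a_n$ or $b_n$. The truncated priors of \citet[Condition 4.1, with its bounds uniform in $n$]{cpr} are covered by taking $\pi_n^*=\pi_n$.
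\end{rem}

Let $r_k=k^{\gamma_0}$ if $\gamma_0<-1/2$, and $r_k=(k\log k)^{-1/2}$ if $\gamma_0=-1/2$.

\begin{theo}[Posterior asymptotics for every extreme value index]\label{th:post}
Let $\gamma_0\in\R$ and assume Condition \ref{c:prior}. Then $\Pi_n$ is proper with probability tending to one, and the following hold.
\begin{itemize}
\item (Contraction rate) There is $c>0$ such that, whenever $C_n\to\infty$ and $C_n=o(\sqrt k)$,
\[
\Pi_n\big(\|\bt-\bt_0\|>C_n/\sqrt k\big)=\OP\big(e^{-cC_n^2}\big).
\]
If $\gamma_0\le-1/2$, then also $\Pi_n(|\mu-\sigma/\gamma+1/\gamma_0|>C_nr_k)=\oP(1)$.
\item (Bernstein--von Mises) With the supremum taken over Borel sets,
\[
\sup_B\Big|\Pi_n\big(\sqrt k(\bp-\bp_0)\in B\big)-\mathcal N(B;\bDe_n,\bI^{-1})\Big|=\oP(1).
\]
\item (Coverage probability) Suppose that $\bB=0$. Let $f$ be a measurable real function, differentiable at $\bt_0$, with $\nabla f(\bt_0)^\top\bm\Sigma\nabla f(\bt_0)>0$. Then for every $\alpha\in(0,1)$ the equi-tailed $(1-\alpha)$-credible interval for $f(\bt)$ contains $f(\bt_0)$ with probability tending to $1-\alpha$.
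\end{itemize}
\end{theo}

For every $\gamma_0\in\R$, the last item applies to $\gamma$, $\mu$, $\sigma$ and to the GEV return level $\mu+\sigma\{(-\log\tau)^{-\gamma}-1\}/\gamma$ with $\tau\in(0,1)$ fixed. In particular, the usual credible intervals for $\gamma_0$, $b_n$ and $a_n$ are valid without knowing on which side of $-1/2$ the index lies.

\appendix
\section{Proofs}

We write ``whp'' for ``with probability tending to one''. The letters $c$ and $C$ denote positive non-random constants, and $V_n$ denotes a non-negative $\OP(1)$ variable that does not depend on the parameter. All three may change from line to line. Bracketed indices denote increasing order statistics.

\subsection{Proof of Proposition \ref{p:cond}}

Put $w_0(t)=t^{-\rho}\max(t^{1/4},t^{-1/4})$. We use the uniform second-order inequality of \citet[Theorem 2.3.6, Corollary 2.3.7 and Theorem B.3.10]{hf}. It provides functions $a_0>0$, $b_0$ and $A_0$, with $A_0/A$ tending to a non-zero constant, and a continuous $\Psi$ with $|\Psi|\le Cw_0$, such that for each $\varepsilon>0$
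\[
\Big|\frac{t^{\gamma_0}}{A_0(s)}\Big(\frac{b(s/t)-b_0(s)}{a_0(s)}-z_0(t)\Big)-\Psi(t)\Big|\le\varepsilon w_0(t)
\]
once $s$ and $s/t$ are large enough. Take $s=\theta m$, $a_n=a_0(s)$ and $b_n=b_0(s)$. Comparing this inequality with the assumed expansion at $t=1$ and $t=2$ gives the claims on the norming constants.

Since $|A|$ is regularly varying, $k$ grows at most polynomially in $m$. So the inequality applies on each $I_{n,K}$. It also follows that $kH_m(x)\le kF^{\theta m}(x)+k\beta_n\to0$ when $F(x)<1$.

Because $z_0(te^u)=z_0(t)+t^{-\gamma_0}(e^{-\gamma_0u}-1)/\gamma_0$, on $I_{n,K}$ we have
\[
b(s/t)=b_n+a_nz_0\big(te^{\widetilde\eta_n(t)}\big),\qquad|\widetilde\eta_n|\le Ck^{-1/2}w_0 .
\]
Moreover, $\sqrt k\,\widetilde\eta_n\to\eta:=-\Psi\lim\sqrt kA_0(s)$ locally uniformly. Define $t_\pm$ by $e^{-t_\pm}=e^{-t}\mp\beta_n$. Then $b(s/t_+)\le H_m^\leftarrow(e^{-t})\le b(s/t_-)$. Hence $\eta_n(t)$ exists and lies between the two numbers $\log(t_\pm/t)+\widetilde\eta_n(t_\pm)$.

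On $I_{n,K}$ we have $|\log(t_\pm/t)|\le C\beta_ne^t/t$. This term contributes $O(k\beta_n)$ to both (a) and (b) of Condition \ref{c:app}. The term $\widetilde\eta_n(t_\pm)$ satisfies (a) by the bound above, and (b) by dominated convergence.\qed

\subsection{The maxima on the exponential scale}

We may assume that $x_n=-\infty$. Otherwise, replace each $X_t\le x_n$ by $x_n-\epsilon_t$, where the $\epsilon_t$ are independent exponentials, independent of the series. The new series is stationary with a continuous margin, and its strong mixing coefficients are at most $\alpha_n$. The function $H_m^\leftarrow(e^{-t})$ is unchanged on $I_{n,K}$, and whp so are the maxima.

Put $\alpha=\alpha_n(l^*)$ and $E_i=-\log H_m(M_i)$. Each $E_i$ is standard exponential.

\begin{lem}\label{l:E}
\begin{itemize}
\item[(a)] For any functions $f_n$, the characteristic function of $\sum_{i\text{ odd}}f_n(E_i)$ is uniformly within $o(1)$ of the one obtained with independent $E_i$. The same holds for even $i$. In particular, $k^{-1}\sum f(E_i)\to\Ex f(E)$ in probability if $\Ex|f(E)|<\infty$.
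\item[(b)] If $\Ex f^2(E)<\infty$, then $k^{-1/2}\sum\{f(E_i)-\Ex f(E)\}\stackrel d\to\mathcal N(0,\operatorname{Var}f(E))$.
\item[(c)] The variables $\log(kE_{(1)})$, $E_{(k)}-\log k$, $(E_{(2)}/E_{(1)}-1)^{-1}$ and $(E_{(k)}-E_{(k-1)})^{-1}$ are $\OP(1)$.
\item[(d)] With probability at least $1-C/K$, we have $\#\{i:E_i\le t\}\ge kt/16$ for all $t\in[K/k,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y_1,\dots,Y_j$ be complex variables of modulus at most one, which are functions of successive stretches of the series separated by at least $l^*$ observations. Following \citet{vr}, apply the covariance inequality $|\operatorname{Cov}(Y,Y')|\le16\alpha\|Y\|_\infty\|Y'\|_\infty$ to $Y_1\cdots Y_{i-1}$ and $Y_i-1$. This gives
\begin{equation}\label{e:vr}
\Big|\Ex\prod_iY_i-\prod_i\Ex Y_i\Big|\le16\alpha\sum_i\|Y_i-1\|_\infty ,
\end{equation}
and (a) follows.

To deal with adjacent blocks we clip them, as in \citet{bs18}. Let $M_i'$ be the maximum of the first $m-l^*$ observations of block $i$. For fixed $j$, a block eventually contains $j$ stretches of length $l^*$ separated by $l^*$ observations. Hence $H_m\le H_{l^*}^j+j\alpha$, with $H_0=1$. Letting $n\to\infty$ and then $j\to\infty$ shows that
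\begin{equation}\label{e:clip}
1-H_{l^*}(x)=o\big(1-H_m(x)\big)
\end{equation}
whenever $x$ varies with $n$ so that $H_m(x)$ is a constant in $(0,1)$, or equals $1-K/k$. Since $\Prob(M_1'\ne M_1)\le H_m(x)+1-H_{l^*}(x)$ for all $x$, we get $\Prob(M_1'\ne M_1)\to0$.

(b) First let $f$ be bounded. Put $E_i'=-\log H_m(M_i')$ and $f(\infty)=0$. By \eqref{e:vr} and Lindeberg's theorem, the centred sum of the $f(E_i')$ has the stated limit. The differences $f(E_i)-f(E_i')$ have variance $o(1)$. By \eqref{e:vr}, their centred sums over odd and over even $i$ are $\oP(\sqrt k)$. For general $f$, approximate in $L^2$ by a bounded function and apply (a) to the remainder.

(c) Put $U_i=e^{-E_i}$. The union bound, and (a) applied to counts, show that $kU_{(1)}$ and $k(1-U_{(k)})$ are bounded and bounded away from zero in probability. It remains to show that $k(U_{(2)}-U_{(1)})$ and $k(U_{(k)}-U_{(k-1)})$ are bounded away from zero in probability.

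Cover $[0,K/k]\cup[1-K/k,1]$ by $O(K/\delta)$ intervals $I$ of length $2\delta/k$, so that any two of its points at distance at most $\delta/k$ lie in a common $I$. For each $I$,
\[
\sum_i\Prob(U_i\in I,\ U_j\in I\text{ for some }j\ge i+2)\le4\delta^2+k\alpha .
\]
Adjacent pairs are negligible. Indeed, if $H_m(x)=1-2K/k$, then \eqref{e:clip} gives
\[
\Prob(M_1>x,M_2>x)\le(2K/k)^2+\alpha+1-H_{l^*}(x)=o(1/k).
\]
If $H_m(x)=2K/k$, then $\Prob(M_1\le x,M_2\le x)\le\Prob(M_1'\le x)\,2K/k+\alpha=o(1/k)$. So the probability that some $I$ contains two of the $U_i$ is at most $CK\delta+o(1)$. Let $\delta\to0$ and then $K\to\infty$.

(d) For $t\le1$, the number $N$ of odd $i$ with $E_i\le t$ has mean $\bar N\ge kt/4$. By \eqref{e:vr}, the characteristic function $\varphi$ of $N-\bar N$ satisfies $|1-\varphi(s)|\le\bar Ns^2/2+16k\alpha|s|$. The truncation inequality then gives
\[
\Prob(|N-\bar N|>\bar N/2)\le\frac{\bar N}4\int_{-4/\bar N}^{4/\bar N}|1-\varphi(s)|\dd s\le\frac C{\bar N}.
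\]
Sum over $t=2^jK/k$, $j\ge0$, and use monotonicity in $t$.
\end{proof}

All the $E_i$ lie in $I_{n,K}$ with probability at least $1-2/K$. Hence whp $Z_i=z_0(T_i)$ with $T_i=E_ie^{\eta_n(E_i)}$. By Condition \ref{c:app}(a), $\max_i|T_i/E_i-1|$ and $\max_i|T_i-E_i|$ are $\oP(1)$. So Lemma \ref{l:E}(c) holds for the $T_i$. Likewise, with probability at least $1-C/K-o(1)$,
\begin{equation}\label{e:count}
\#\{i:T_i\le t\}\ge kt/32\qquad\text{for all }t\in[K/k,1].
\end{equation}
Write $\mathbb P_nf=k^{-1}\sum f(T_i)$.

\begin{lem}\label{l:T}
\begin{itemize}
\item[(a)] If $f$ is continuous and $|f(t)|\le C(t^{-p}+t^C)$ for some $p<1$, then $\mathbb P_nf\to\Ex f(E)$ in probability.
\item[(b)] The sum $\sum T_i^{-p}$ is $\OP(k^p)$ for $p>1$ and $\OP(k\log k)$ for $p=1$.
\item[(c)] We have $\sum w(E_i)|\eta_n(E_i)|=\OP(\sqrt k)$.
\item[(d)] If $\Ex f^2(E)<\infty$ and $|tf'(t)|+|t^2f''(t)|\le Cw(t)$, then
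\[
\sqrt k\,\{\mathbb P_nf-\Ex f(E)\}\stackrel d\to\mathcal N\big(\Ex[Ef'(E)\eta(E)],\operatorname{Var}f(E)\big).
\]
In particular, $\bDe_n\stackrel d\to\mathcal N(\bI^{-1}\bB,\bI^{-1})$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{l:E}(a), because $\Ex\sup_{|u|\le\delta}|f(Ee^u)-f(E)|\to0$ as $\delta\to0$. Parts (b) and (c) follow from Markov's inequality on the event that all $E_i\in I_{n,K}$.

For (d), write
\[
f(T_i)-f(E_i)=E_if'(E_i)\eta_n(E_i)+O\big(w(E_i)\eta_n^2(E_i)\big).
\]
By (c), the remainders sum to $\oP(\sqrt k)$. By Condition \ref{c:app}(b) and Markov's inequality, replacing $\eta_n$ by $\eta/\sqrt k$ changes the sum of the linear terms by $\oP(\sqrt k)$. Now apply Lemma \ref{l:E}(a) and (b).

The components of $\bS(t)$ are linear combinations of the functions $t^j(\log t)^i$, with $j\le1$ and $i\le2$. If $\gamma_0>-1/2$, the functions $t^{\gamma_0}$ and $t^{1+\gamma_0}$ may also occur. So (d) applies to $\bS$.
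\end{proof}

In particular, $L_n(\bt_0)\to L_0:=-1-(1+\gamma_0)\gE$ in probability.

\subsection{Global bounds}

Whp $Z_{(1)}<-c$ and $Z_{(k)}>c$. Every GEV distribution with positive likelihood then has $0$ inside its support, that is, $\sigma-\gamma\mu>0$. We parametrise these distributions by
\[
\bph=(\xi,\nu,\kappa),\qquad\nu=(\sigma-\gamma\mu)^{-1},\quad\xi=\gamma\nu,\quad\kappa=\log t_\bt(0).
\]
This is a diffeomorphism onto $\R\times(0,\infty)\times\R$ which sends $\bt_0$ to $\bph_0=(\gamma_0,1,0)$. We have $\sigma=e^{\gamma\kappa}/\nu$ and $\sigma^{-1}\dd\bt=\nu^{-3}\dd\bph$. The log-density becomes
\begin{equation}\label{e:ell}
\ell_\bph(z)=\log\nu+y-e^y-\log(1+\xi z),\qquad y=\kappa-\nu h_\xi(z),\qquad h_\xi(z)=\int_0^z\frac{\dd x}{1+\xi x}.
\end{equation}
The likelihood is positive exactly when $\xi\in J_n=(-1/Z_{(k)},-1/Z_{(1)})$. The endpoints of $J_n$ converge in probability to those of $J=[\gamma_0\wedge0,\gamma_0\vee0]$.

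Call an observation \emph{inner} if it is neither the smallest nor the largest. The idea is that the $k-2$ inner observations behave well uniformly in $\xi$, while the singularities caused by the other two are integrable.

\begin{lem}\label{l:env}
Whp, $-\log(1+\xi Z_i)\le C(1+|\log T_i|)$ for all inner $i$ and all $\xi$ in the closure of $J_n$.
\end{lem}

\begin{proof}
We may assume that $\xi Z_i<0$. Let $Z_*=z_0(T_*)$ be the extreme observation with the sign of $Z_i$. Put $\lambda=|\log T_i|$ and $\lambda_*=|\log T_*|$. For a suitable $b\in\{\gamma_0,-\gamma_0\}$,
\[
1+\xi Z_i\ge1-\frac{Z_i}{Z_*}=\frac{\int_\lambda^{\lambda_*}e^{bs}\dd s}{\int_0^{\lambda_*}e^{bs}\dd s}\ge e^{-|\gamma_0|\lambda}\Big(1-\frac\lambda{\lambda_*}\Big).
\]
The last step uses the monotonicity of the integrand. If $\lambda\le\lambda_*/2$, the final bracket is at least $1/2$. Otherwise, Lemma \ref{l:E}(c) for the $T_i$ gives $\lambda_*-\lambda\ge e^{-2\lambda_*}$ whp, for all inner $i$ at once. The bracket is then at least $e^{-3\lambda_*}\ge e^{-6\lambda}$.
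\end{proof}

\begin{lem}\label{l:glob}
For all $\gamma_0\in\R$, $\varepsilon>0$ and $1\le\Gamma<\infty$ there is $c>0$ such that whp
\[
\sup_{\bt\notin\mathbb B_\varepsilon,\ -1\le\gamma\le\Gamma}L_n(\bt)\le L_0-c,\qquad
\int_{\Theta\setminus\mathbb B_\varepsilon}e^{kL_n(\bt)}\frac{\dd\bt}\sigma\le e^{k(L_0-c)}.
\]
\end{lem}

\begin{proof}
Let $L_n^\circ$ be the average of $\ell_\bph(Z_i)$ over the inner observations.

\emph{Step 1: a coercive bound.} Whp, a fraction at least $c$ of the inner $T_i$ lies in each of $[1/3,1/2]$ and $[2,3]$. Since $J_n$ is bounded, $h_\xi(Z_i)\ge c$ on the first group and $h_\xi(Z_i)\le-c$ on the second. On one of the two groups, depending on the sign of $\kappa$, we therefore have $|y|\ge|\kappa|+c\nu$. As $y-e^y\le-|y|$, Lemmas \ref{l:env} and \ref{l:T}(a) give, whp,
\begin{equation}\label{e:coer}
L_n^\circ(\bph)\le C+\log\nu-c(\nu+|\kappa|)\qquad\text{for all }\xi\in J_n .
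\end{equation}

\emph{Step 2: separation.} We claim that whp
\begin{equation}\label{e:sep}
L_n^\circ\le L_0-c\qquad\text{whenever }\xi\in J_n\text{ and }\bt\notin\mathbb B_\varepsilon .
\end{equation}
The argument is of Wald type, as in \citet{dombry}. By \eqref{e:coer} we may restrict $(\nu,\kappa)$ to a compact set $\mathcal K$. Then $e(t)=C(1+|\log t|)$ majorises $\ell_\bph(z_0(t))$ at the inner $T_i$ when $\xi\in J_n$. It does so at every $t$ when $\xi\in J$, because then $1+\xi z_0(t)\ge\min(1,t^{-\gamma_0})$.

Let $\tau_j\ge0$ be continuous functions with compact support in $(0,\infty)$ that increase to $1$, and put
\[
f_{j,\bph}(t)=\tau_j(t)\ell_\bph(z_0(t))+(1-\tau_j(t))e(t).
\]
On $J\times\mathcal K$, the continuous functions $\bph\mapsto\Ex f_{j,\bph}(E)$ decrease to $\Ex\ell_\bph(z_0(E))$. By Jensen's inequality, this limit is smaller than $L_0$ when $\bph\ne\bph_0$. By compactness there are $j$ and $c$ such that $\Ex f_{j,\bph}(E)\le L_0-3c$ on the part of $J\times\mathcal K$ where $\bt\notin\mathbb B_\varepsilon$.

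On the support of $\tau_j$, the function $\ell_\bph(z_0(t))$ is jointly uniformly continuous for $\bph$ in a neighbourhood of $J\times\mathcal K$. So the last bound persists, with $2c$, for $\xi$ close to $J$, and $\mathbb P_nf_{j,\bph}$ converges uniformly there. Since whp $(k-2)L_n^\circ\le k\,\mathbb P_nf_{j,\bph}$, we obtain \eqref{e:sep}.

\emph{Step 3: the supremum.} For $-1\le\gamma\le\Gamma$ the GEV density is at most $C/\sigma$, so $\ell_\bph\le C+\log\nu+\Gamma|\kappa|$. By \eqref{e:coer}, for a large fixed $j$ the function $jL_n^\circ+\ell_\bph(Z_{(1)})+\ell_\bph(Z_{(k)})$ is at most $C$. Hence $kL_n\le(k-2-j)(L_0-c)+C$ outside $\mathbb B_\varepsilon$.

\emph{Step 4: the integral.} If $\xi z\ge0$, then $e^{\ell_\bph(z)}\le\nu$. If $-1<\xi z<0$, Chebyshev's inequality for two increasing functions gives
\[
\frac{\partial y}{\partial\xi}=\nu z^2\int_0^1\frac{u\dd u}{(1+\xi zu)^2}\ge\frac{\nu z^2}2\int_0^1\frac{\dd u}{(1+\xi zu)^2}=\frac{\nu z^2}{2(1+\xi z)}.
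\]
Thus $e^{\ell_\bph(z)}\le2z^{-2}e^{y-e^y}\partial y/\partial\xi$, whose integral over these $\xi$ is at most $2z^{-2}$. Treating $\xi>0$ and $\xi<0$ separately, we obtain
\[
\int_{J_n}e^{\ell_\bph(Z_{(1)})+\ell_\bph(Z_{(k)})}\dd\xi\le C\nu .
\]
Bound $k-4$ copies of $L_n^\circ$ by \eqref{e:sep} and two copies by \eqref{e:coer}. The integral in the lemma is then at most
\[
Ce^{(k-4)(L_0-c)}\iint\nu^{-3}\cdot\nu\cdot\nu^2e^{-c(\nu+|\kappa|)}\dd\nu\dd\kappa\le Ce^{(k-4)(L_0-c)}.\qedhere
\]
\end{proof}

Large shapes are governed by
\[
\Lambda_n=\frac1{k-1}\sum_{i=2}^k\log(Z_{(i)}-Z_{(1)}).
\]

\begin{lem}\label{l:large}
\begin{itemize}
\item[(a)] We have $-1-\Lambda_n\to L_0+d_0$ in probability. If $\gamma_0>0$, then whp $-1-\Lambda_n\ge L_0+d_0+c(\log k)^{-\gamma_0}$.
\item[(b)] For $1\le\gamma\le k-1$,
\[
L_n(\bt)\le-1-\Lambda_n-\Big(1-\frac{1+\gamma}k\Big)\log\gamma+\frac2k .
\]
\item[(c)] Whp, $\sup_{\gamma=k-1}L_n\ge-1-\Lambda_n$. If $\gamma_0>0$ and $d_n$ is bounded, then $\sup_{\gamma=\Gamma_n}L_n\ge L_0+d_0-d_n-\oP(1)$.
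\end{itemize}
\end{lem}

\begin{proof}
(a) Lemma \ref{l:env} with $\xi=-1/Z_{(1)}$ gives, whp,
\begin{equation}\label{e:spac}
\log(Z_i-Z_{(1)})\ge\log|Z_{(1)}|-C(1+|\log T_i|)
\end{equation}
for all observations but the smallest. If $\gamma_0\le0$, then $|Z_{(1)}|\to\infty$ and hence $\Lambda_n\to\infty$. If $\gamma_0>0$, then
\[
\log(Z_i-Z_{(1)})=-\log\gamma_0-\gamma_0\log T_i+\log\{1-(T_i/T_{(k)})^{\gamma_0}\}.
\]
By Lemma \ref{l:T}(d), the first two terms average to $-\log\gamma_0+\gamma_0\gE+\OP(k^{-1/2})$, and this constant equals $-1-L_0-d_0$. The third term tends to zero uniformly on bounded sets of $T_i$. By \eqref{e:spac} its modulus is at most $C(1+|\log T_i|)$, so its average tends to zero. It is also at most $-(T_i/T_{(k)})^{\gamma_0}$, and $T_{(k)}/\log k\to1$. This gives the second claim.

(b) Let $\gamma>0$, and let $\delta_i>0$ be the distance from $Z_{(i)}$ to the lower endpoint. Write $t_\bt(Z_{(i)})=e^\lambda\delta_i^{-1/\gamma}$ and $y=\log t_\bt(Z_{(1)})$. As $(\mu,\sigma)$ varies, $(\lambda,y)$ ranges over $\R^2$, and $\delta_1=e^{\gamma(\lambda-y)}$. Direct substitution gives
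\begin{equation}\label{e:id}
\begin{split}
kL_n={}&-k\log\gamma+(k-1-\gamma)\lambda+(1+\gamma)y-e^y\\
&-\Big(1+\frac1\gamma\Big)\sum_{i\ge2}\log\delta_i-e^\lambda\sum_{i\ge2}\delta_i^{-1/\gamma}.
\end{split}
\end{equation}
Let $\bar\Lambda\ge\Lambda_n$ be the average of $\log\delta_i$ over $i\ge2$, and put $u=\lambda-\bar\Lambda/\gamma$. Jensen's inequality, applied to the last sum, yields
\[
kL_n\le-k\log\gamma-k\bar\Lambda+\{(k-1-\gamma)u-(k-1)e^u\}+\{(1+\gamma)y-e^y\}.
\]
The first brace is at most $-(k-1-\gamma)$. The second is at most $(1+\gamma)\{\log(1+\gamma)-1\}$. Finally, $(1+\gamma)\log(1+1/\gamma)\le2$ for $\gamma\ge1$.

(c) Take $y=\log(1+\gamma)$ in \eqref{e:id}. If $\gamma=k-1$, letting $\lambda\to-\infty$ gives the limit $\log\{k/(k-1)\}-1-\Lambda_n$ for $L_n$.

If $d_n$ is bounded, take $\gamma=\Gamma_n\sim k$ and $\lambda=-K$. Then $\delta_1\le e^{-k}$ eventually, while \eqref{e:spac} gives $Z_{(2)}-Z_{(1)}\ge k^{-C}$ whp. Hence $\bar\Lambda=\Lambda_n+\oP(1)$, and whp $\delta_i^{-1/\gamma}\le2$ for all $i\ge2$. So $L_n\ge-1-\Lambda_n-d_n-2e^{-K}-\oP(1)$. Let $K\to\infty$.
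\end{proof}

By parts (a) and (b), there is a constant $\Gamma$ such that whp $L_n\le L_0-1$ on $\{\Gamma\le\gamma\le k/2\}$. Together with Lemma \ref{l:glob}, this shows that for every $\gamma_0\in\R$ and $\varepsilon>0$, whp,
\begin{equation}\label{e:half}
L_n(\bt)\le L_0-c\qquad\text{if }\bt\notin\mathbb B_\varepsilon\text{ and }-1\le\gamma\le k/2 .
\end{equation}

\subsection{Local bounds}

Put $\bd=\bp-\bp_0$, $\bu=\sqrt k\,\bd$ and
\[
Q_n(\bu)=\bu^\top\bI\bDe_n-\tfrac12\bu^\top\bI\bu .
\]

\begin{lem}\label{l:reg}
Let $\gamma_0>-1/2$. There are $\varepsilon,c>0$ such that whp
\[
k\{L_n(\bt)-L_n(\bt_0)\}\le V_n-c\|\bu\|^2\qquad\text{on }\mathcal U=\{\|\bd\|\le\varepsilon\}.
\]
For each $K$, the function $L_n$ is whp strictly concave on $\mathcal C_K=\{\|\bu\|\le K\}$, and $k\{L_n(\bt)-L_n(\bt_0)\}=Q_n(\bu)+\oP(1)$ uniformly on $\mathcal C_K$.
\end{lem}

\begin{proof}
Let $z=z_0(t)$, $W=(1+t^{\gamma_0})|\log t|$ and $N(t)=(1+t^{\gamma_0})(1+|\log t|)^2$. For $x$ between $0$ and $z$ we have $|x|/(1+\gamma_0x)\le W$. If $|\xi-\gamma_0|W\le1/2$, then $1+\xi x\ge(1+\gamma_0x)/2$ for these $x$. Differentiating under the integral gives $|\partial_\xi^jh_\xi(z)|\le CW^j|\log t|$ for $j=0,1,2$. So if $\|\bd\|N(t)\le c$, then $|y-\log t|\le C$ in \eqref{e:ell}, and
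\begin{equation}\label{e:der}
\|\nabla^j\ell_\bt(z)\|\le C(1+t)N(t)^j,\qquad j=1,2.
\end{equation}

Put $\bar N(t)=(1+t)(1+|\log t|)N(t)^2$. This function satisfies the hypothesis of Lemma \ref{l:T}(a), because $\gamma_0>-1/2$. We claim that for all small $\bd$ and all $t>0$,
\begin{equation}\label{e:one}
\ell_\bt(z)-\ell_{\bt_0}(z)-\bd^\top\bS(t)\le C\|\bd\|^2\bar N(t).
\end{equation}
If $\|\bd\|N(t)\le c$, this follows from \eqref{e:der} and Taylor's formula. Otherwise, we use that the density is bounded for $\bt$ near $\bt_0$. The left side is then at most $C(1+t)(1+|\log t|)+C\|\bd\|(1+t)N(t)$, and $1\le\|\bd\|N(t)/c$ gives \eqref{e:one}.

On the support of a cut-off function $\tau_j$, the left side of \eqref{e:one} equals $\frac12\bd^\top\nabla^2\ell_{\bt_0}(z)\bd+o(\|\bd\|^2)$ uniformly. Use this expansion with weight $\tau_j$, and \eqref{e:one} with weight $1-\tau_j$. For $j$ large and then $\varepsilon$ small, Lemma \ref{l:T}(a) gives, whp,
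\[
L_n(\bt)-L_n(\bt_0)\le\bd^\top\mathbb P_n\bS-\tfrac14\bd^\top\bI\bd\qquad\text{on }\mathcal U.
\]
Since $\sqrt k\,\mathbb P_n\bS=\OP(1)$, the first assertion follows.

Finally, $\max_iN(T_i)=\oP(\sqrt k)$ by Lemma \ref{l:E}(c). So whp \eqref{e:der} holds for every observation throughout $\mathcal C_K$. The same cut-off argument gives $\nabla^2L_n=-\bI+\oP(1)$ uniformly on $\mathcal C_K$, which proves the remaining assertions.
\end{proof}

Now let $\gamma_0\le-1/2$. Put $\omega_0=-1/\gamma_0\in(0,2]$, $r=r_k$, $x_i=T_i^{1/\omega_0}$ and $x_*=\min_ix_i$. For $\gamma<0$, write the endpoint as $\mu-\sigma/\gamma=\omega_0(1+v)$. The map $(\bp,v)\mapsto\bt$ has constant Jacobian, and the likelihood is positive exactly when $v>-x_*$. In that case
\begin{equation}\label{e:wei}
\ell_\bt(Z_i)=\log(\omega/\omega_0)+\lambda+(\omega-1)\log(x_i+v)-e^\lambda(x_i+v)^\omega,
\end{equation}
where $\omega=-1/\gamma$ and $\lambda=\omega\log\{\omega_0/(\omega\sigma)\}$ are smooth functions of $\bp$. Define
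\[
D_n(v)=k\{L_n(\bp_0,v)-L_n(\bp_0,0)\},\qquad s(v)=\max\{0,-\log(1+v/x_*)\}.
\]
Let $\chi(v)=|v|^{\omega_0}$ if $\omega_0<2$, and $\chi(v)=v^2\log(1/|v|)$ if $\omega_0=2$.

\begin{lem}\label{l:non}
There are $\varepsilon,c>0$ and $\zeta<1$, with $\zeta<0$ if $\gamma_0>-1$, such that whp
\begin{equation}\label{e:non}
k\{L_n(\bp,v)-L_n(\bp_0,0)\}\le V_n-c\|\bu\|^2-ck\chi(v)+\zeta s(v)
\end{equation}
for all $(\bp,v)$ in $\mathcal U=\{\|\bd\|\le\varepsilon,\ |v|\le\varepsilon\}$ with $v>-x_*$. For each $K$, uniformly on the convex set $\mathcal C_K=\{\|\bu\|\le K,\ |v|\le Kr,\ v>-x_*,\ s(v)\le K\}$,
\begin{equation}\label{e:add}
k\{L_n(\bp,v)-L_n(\bp_0,0)\}=Q_n(\bu)+D_n(v)+\oP(1).
\end{equation}
Moreover, $D_n\ge-V_n$ on $[0,r]$. If $\gamma_0>-1$, then $L_n$ is whp strictly concave in $(\bp,v)$ on $\mathcal C_K$.
\end{lem}

\begin{proof}
By Lemma \ref{l:E}(c), $x_*=\OP(k^{-1/\omega_0})$. The same lemma shows that for all observations but the one attaining $x_*$,
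\begin{equation}\label{e:gap}
|\log(1+v/x_i)|\le V_n|v|/x_i,\qquad-x_*<v<0 .
\end{equation}

\emph{Step 1: the endpoint alone.} We prove the lower bound on $D_n$ and the upper bound
\begin{equation}\label{e:D}
D_n(v)\le V_n-ck\chi(v)+\zeta_0s(v),\qquad-x_*<v\le\varepsilon,
\end{equation}
where $\zeta_0=1-\omega_0$ if $\omega_0\le1$, and $\zeta_0=(1-\omega_0)/2$ if $\omega_0>1$. By \eqref{e:wei},
\[
D_n(v)=(\omega_0-1)\sum_i\log(1+v/x_i)-\sum_i\{(x_i+v)^{\omega_0}-x_i^{\omega_0}\}.
\]
Note that $k\chi(v)$ is bounded on $|v|\le Kr$ for each $K$.

If $\omega_0=1$, then $D_n(v)=-kv$ and both bounds are immediate.

Let $\omega_0<1$. We have $|(x+v)^{\omega_0}-x^{\omega_0}|\le|v|(1+1/x)$, and $r\sum(1+1/x_i)=\OP(1)$ by Lemma \ref{l:T}(b). This gives the lower bound. Together with \eqref{e:gap} and $x_*=\OP(r)$, it also gives \eqref{e:D} for $v<0$. For $v\ge0$,
\[
D_n(v)\le-(1-\omega_0)(\log2)\,\#\{i:T_i\le v^{\omega_0}\},
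\]
and \eqref{e:D} follows from \eqref{e:count}.

Let $1<\omega_0\le2$. Then $D_n'(0)=\sum f(T_i)$, with $f(t)=(\omega_0-1)t^{-1/\omega_0}-\omega_0t^{1-1/\omega_0}$. The variable $f(E)$ has mean zero and $\Prob(|f(E)|>y)\sim Cy^{-\omega_0}$. By the classical limit theorem for such tails and Lemma \ref{l:E}(a), $\sum f(E_i)=\OP(1/r)$. By Lemma \ref{l:T}(c), whp
\[
\sum_i|f(T_i)-f(E_i)|\le C\big(1+E_{(1)}^{1/2-1/\omega_0}\big)\sum_iw(E_i)|\eta_n(E_i)|=\OP(k^{1/\omega_0}).
\]
Hence $|D_n'(0)|\le V_n/r$. For $0\le v\le r$, Taylor's formula gives $D_n(v)\ge-V_n-Cr^2\sum(1+x_i^{-2})$. The lower bound follows from Lemma \ref{l:T}(b).

For the upper bound, put $q(y)=y-\log(1+y)$. Then $q(y)\ge c\min(y^2,1)$ for $y>-1$, and $q(v/x_*)\ge s(v)-1$. Since $x\mapsto x^{\omega_0}$ is convex,
\begin{align*}
D_n(v)&\le vD_n'(0)-(\omega_0-1)\sum_iq(v/x_i)\\
&\le V_n\frac{|v|}r-c\sum_i\min\Big(\frac{v^2}{x_i^2},1\Big)+\zeta_0s(v)+C .
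\end{align*}
On the event \eqref{e:count}, the last sum is at least $k\chi(v)/32$ for $K'r\le|v|\le\varepsilon$, provided $K'$ is large. For $\omega_0<2$, this follows by counting the $x_i\le|v|$. For $\omega_0=2$, the sum equals
\begin{equation}\label{e:log}
v^2\int_{v^2}^\infty\#\{i:T_i\le t\}\frac{\dd t}{t^2}\ge\frac{kv^2}{32}\log\frac1{\max(v^2,K/k)}\ge\frac{k\chi(v)}{32},
\end{equation}
for all $r\le|v|\le\varepsilon$ and large $k$. On $K'r\le|v|\le\varepsilon$, the ratio $k\chi(v)/(|v|/r)$ is at least $K'^{\,\omega_0-1}/3$ for large $k$. So, with probability arbitrarily close to one, the term $V_n|v|/r$ is absorbed there once $K'$ is large. On $|v|\le K'r$ this term is $\OP(1)$. This proves \eqref{e:D}.

\emph{Step 2: the regular parameter alone.} At $v=0$, the second derivatives of \eqref{e:wei} in $\bp$ are continuous, and near $\bp_0$ they are dominated by $C(1+|\log T_i|+T_i^2)$. By Lemma \ref{l:T}, the difference $k\{L_n(\bp,0)-L_n(\bp_0,0)\}$ is whp at most $V_n-c\|\bu\|^2$ for $\|\bd\|\le\varepsilon$. It equals $Q_n(\bu)+\oP(1)$ uniformly on $\|\bu\|\le K$.

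\emph{Step 3: the interaction.} Let $R(\bp,v)=k\{L_n(\bp,v)-L_n(\bp,0)\}-D_n(v)$. For small $\bd$, the function $g(x)=e^\lambda x^\omega-x^{\omega_0}$ satisfies $|xg'(x)|\le C\|\bd\|(1+x^3)$. Hence
\[
|R(\bp,v)|\le C\|\bd\|\sum_i(1+x_i^3)|\log(1+v/x_i)| .
\]
If $\omega_0<2$, choose $p\le1$ with $\omega_0/2<p<\omega_0$. If $\omega_0=2$, choose $p=1$. In both cases $|v|^{2p}/\chi(v)\to0$ as $v\to0$, and $\sqrt k\,r^p\to0$. Also, whp $\sum(1+x_i^3)x_i^{-p}\le Ck$ by Lemma \ref{l:T}(a). Using $\log(1+y)\le y^p/p$ for $v\ge0$, and \eqref{e:gap} for $v<0$, we obtain whp
\[
|R(\bp,v)|\le C\|\bd\|\big\{W_n(v)\,k|v|^p+s(v)\big\},
\]
where $W_n(v)=1$ for $v\ge0$ and $W_n(v)=V_n$ for $v<0$. This bound is $\oP(1)$ on $\mathcal C_K$, which proves \eqref{e:add}.

For any $c'>0$ the bound is also at most
\[
c'\|\bu\|^2+C(c')W_n(v)^2k|v|^{2p}+C\varepsilon s(v).
\]
The middle term is at most $c'k\chi(v)$ for $0\le v\le\varepsilon$ if $\varepsilon$ is small. The same holds whp for $v<0$, because then $|v|\le x_*=\oP(1)$. Adding Steps 1 and 2 gives \eqref{e:non} with $\zeta=\zeta_0+C\varepsilon$.

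\emph{Step 4: concavity.} Let $\omega_0>1$. On $\mathcal C_K$ we have $x_i+v\ge e^{-K}x_i$. Consider the Hessian of $kL_n$ in the variables $(\bu,v/r)$. By dominated convergence, as in Step 2, its $\bu$-block is $-\bI+\oP(1)$. The mixed entries are bounded by $Ck^{-1/2}r\sum(x_i^{-1}+x_i^2)=\OP(\sqrt k\,r)=\oP(1)$. The last diagonal entry is at most
\[
-(\omega-1)r^2\sum_i(x_i+v)^{-2}\le-c\sum_i\min(r^2/x_i^2,1).
\]
This sum is bounded away from zero in probability, by $x_*=\OP(r)$ if $\omega_0<2$ and by \eqref{e:log} if $\omega_0=2$. So the Hessian is whp negative definite.
\end{proof}

\subsection{Proofs of the main results}

The sets $\mathcal U$ and $\mathcal C_K$ are those of Lemma \ref{l:reg} or Lemma \ref{l:non}, according to the value of $\gamma_0$. In both cases $\mathcal U$ contains a ball around $\bt_0$ and can be taken arbitrarily small.

\begin{proof}[Proof of Theorem \ref{th:mle}]
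Suppose that $\liminf d_n>d_0$. On $\{k/2\le\gamma\le\Gamma_n\}$, Lemma \ref{l:large} gives
\[
L_n\le-1-\Lambda_n-d_n\frac{\log(k/2)}{\log k}+\frac2k\le L_0-c\qquad\text{whp}.
\]
With \eqref{e:half}, it follows that whp $L_n<L_n(\bt_0)-c$ on $\Theta_n\setminus\mathcal U$. Since $\gamma_0>-1$, we may take $\mathcal U\subset\Theta_n\cap\{\gamma>-1\}$. On this compact set $L_n$ is continuous with values in $[-\infty,\infty)$, so the maximum is attained.

By the upper bound in Lemma \ref{l:reg} or Lemma \ref{l:non}, where now $\zeta<0$, all maximisers lie in $\mathcal C_K$ with probability arbitrarily close to one if $K$ is large. Strict concavity gives uniqueness. The expansion on $\mathcal C_K$ shows that $\sqrt k(\widehat\bp_n-\bp_0)$ maximises $Q_n$ up to $\oP(1)$, so it equals $\bDe_n+\oP(1)$. When $\gamma_0\le-1/2$ we also have $\widehat v_n=\OP(r_k)=\oP(k^{-1/2})$. The first assertion follows.

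Applied with $\Gamma_n=qk$, this argument shows that
\begin{equation}\label{e:q}
\sup_{-1\le\gamma\le qk}L_n=L_n(\bt_0)+\OP(1/k).
\end{equation}
If $\limsup d_n<d_0$, then $\gamma_0>0$ and $d_n$ is bounded. The second assertion follows from \eqref{e:q} and Lemma \ref{l:large}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:full}]
For $\Gamma_n=k-1$ we have $d_n=0$, and $d_0<0$ exactly when $\gamma_0<e^{-\gE}$. This proves the first claim. If $d_0\ge0$, then Lemma \ref{l:large}(a) and (c) give, whp,
\[
\sup_{\gamma=k-1}L_n\ge L_0+c(\log k)^{-\gamma_0}.
\]
By continuity, the supremum over $qk<\gamma<k-1$ satisfies the same bound. By Lemma \ref{l:T}(d), the supremum in \eqref{e:q} is only $L_0+\OP(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:post}]
Take $\mathcal U$ so small that whp $1/2\le\pi_n\le2$ on it. We use the local variables $\bu$ if $\gamma_0>-1/2$, and $(\bu,v/r_k)$ otherwise. In the first case, all terms involving $v$ are to be omitted below. Put
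\[
p_n=\pi_n\exp[k\{L_n-L_n(\bt_0)\}].
\]

\emph{Denominator.} By Lemmas \ref{l:reg} and \ref{l:non}, $p_n\ge e^{-V_n}$ on $\{\|\bu\|\le1,\ 0\le v\le r_k\}$. So the integral of $p_n$ in the local variables is bounded away from zero in probability.

\emph{Outside $\mathcal U$.} Apply Lemma \ref{l:glob} to the term $R_n/\sigma$ in Condition \ref{c:prior}(b), and \eqref{e:half} to the term $\pi_n^*$. This gives, whp,
\[
\int_{\Theta\setminus\mathcal U}e^{kL_n}\pi_n\dd\bt\le2R_ne^{k(L_0-c)} .
\]
We have $L_n(\bt_0)\to L_0$, and the change to local variables costs only a power of $k$. So the integral of $p_n$ over $\Theta\setminus\mathcal U$ is whp at most $e^{-ck}$.

\emph{Inside $\mathcal U$.} Here, whp,
\begin{equation}\label{e:maj}
p_n\le2\exp\{V_n-c\|\bu\|^2-ck\chi(v)+\zeta s(v)\}.
\end{equation}
For $r_k\le|v|\le\varepsilon$ we have $k\chi(v)\ge\frac12(|v|/r_k)^{\min(\omega_0,1)}$. If $\omega_0>1$, then $\zeta<0$, so the factor $e^{\zeta s(v)}$ is at most one, and at most $e^{\zeta K}$ where $s(v)>K$. If $\omega_0\le1$, then $x_*/r_k=\OP(1)$, and for all $K\ge0$
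\[
\int_{\{s(v)>K\}}e^{\zeta s(v)}\frac{\dd v}{r_k}=\frac{x_*}{r_k}\cdot\frac{e^{-(1-\zeta)K}}{1-\zeta}.
\]
In either case the integral of the right side of \eqref{e:maj} over $\mathcal U$ is $\OP(1)$, for any value of $c>0$. Its integral over $\mathcal U\setminus\mathcal C_K$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$. Hence the posterior is whp proper, and for each $\delta>0$
\begin{equation}\label{e:tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\Prob\big(\Pi_n(\Theta\setminus\mathcal C_K)>\delta\big)=0 .
\end{equation}

\emph{Contraction.} The rate for the endpoint follows from \eqref{e:tight}. On $\mathcal U$ we have $\chi(v)\ge v^2$, and therefore $\|\bu\|^2+k\chi(v)\ge ck\|\bt-\bt_0\|^2$. Use half of the two negative terms in \eqref{e:maj} to extract the factor $e^{-cC_n^2}$, and the other half for integrability. Together with the bound outside $\mathcal U$, this gives the first claim.

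\emph{Bernstein--von Mises.} The set $\mathcal C_K$ is a product of a set of $\bu$ and a set of $v$. On it, $p_n=e^{Q_n(\bu)}e^{D_n(v)}(1+\oP(1))$ uniformly. So the posterior law of $\bu$ given $\mathcal C_K$ is within $\oP(1)$, in total variation, of $\mathcal N(\bDe_n,\bI^{-1})$ conditioned on $\|\bu\|\le K$. Let $K\to\infty$, using \eqref{e:tight} and $\bDe_n=\OP(1)$.

\emph{Coverage.} Put $\bm g=\bD^\top\nabla f(\bt_0)$. Since $\sqrt k\,r_k\to0$, we have $\sqrt k\{f(\bt)-f(\bt_0)\}=\bm g^\top\bu+o(1)$ uniformly on $\mathcal C_K$. With $\Phi$ the standard normal distribution function, it follows that
\[
\Pi_n\big(f(\bt)\le f(\bt_0)\big)=\Phi\Big(-\frac{\bm g^\top\bDe_n}{(\bm g^\top\bI^{-1}\bm g)^{1/2}}\Big)+\oP(1),
\]
and the same holds with strict inequality on the left. If $\bB=0$, the right side converges in distribution to the uniform law on $(0,1)$. This proves the last claim.
\end{proof}

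\end{document}
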